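\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sep}{\,|\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unwanted Messages and Equilibrium Selection\\ in Disclosure Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the equilibria of verifiable disclosure games can be selected in a way that does not depend on messages the sender has no wish to use. The sender's payoff is a continuous, type-independent function of the receiver's belief, and his information and evidence are unrestricted. If the payoff satisfies betweenness, a generic game has exactly one outcome that survives unwanted messages, small trembles, and small message costs. It is the coalition-proof outcome of Gieczewski and Titova. If a Lipschitz payoff violates betweenness, no selection of any kind is independent of unwanted messages. Betweenness is also necessary for coalition-proof equilibria to exist in every game. If the sender observes the state, the exact condition for existence and for independence is strictly weaker: betweenness toward degenerate beliefs. The impossibility extends to Crawford--Sobel preferences with any small positive bias.
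\end{abstract}

\section{Introduction}\label{sec:intro}

Outside the unraveling benchmark of \citet{grossman} and \citet{milgrom}, disclosure games usually have many equilibria, and their predictions depend on a selection. The literature offers several. One may select the receiver's best equilibrium \citep{gr,sher,rappoport}, let the sender lean toward the truth \citep{hkp}, or rule out credible announcements by groups of sender types \citep{bc,gt}. Each criterion rests on its own view of how deviations are made and interpreted. Under general evidence some of them are undefined, some can be empty, and some disagree.

\citet{gt}, henceforth GT, develop coalition proofness for arbitrary evidence. They give sufficient conditions for existence and an example of non-existence. They close by asking for other existence conditions and for an axiomatic theory of selection, and they suggest one axiom: the prediction should be unaffected by opportunities to send messages that the sender does not want to send.

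This paper determines exactly when that axiom can be met and what it selects. We fix the sender's payoff $v$, a continuous function of the receiver's belief about the state, and let his information and evidence vary. We enlarge a game by letting some types imitate outsiders who have no choice of message. The new messages are \emph{unwanted} if, in every equilibrium of the enlarged game, all original types strictly prefer not to send them. The answers turn on \emph{betweenness}, the property that the payoff at a mixture of two beliefs lies between the payoffs at those beliefs.

We begin with existence. A coalition-proof equilibrium exists in every game if and only if $v$ satisfies betweenness along every segment that ends at a belief the sender may hold (Theorem~\ref{thm:existence}). If the sender's information is unrestricted, this condition is betweenness itself, so GT's sufficient condition is necessary. If he observes the state, the condition is strictly weaker. It then covers, for example, disclosure to an audience whose members have different priors.

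We next show that the same condition limits every theory of selection. When it holds, a coalition-proof selection is independent of unwanted messages. When it fails and $v$ is Lipschitz, no selection is (Theorem~\ref{thm:independence}). There is then a game with two enlargements by unwanted messages, each of which has a unique equilibrium, and the two equilibria differ. Thus the payoffs for which coalition proofness can be empty are exactly those for which no replacement can satisfy the axiom.

Finally, we derive coalition proofness without referring to coalitions. Call an outcome \emph{robust} if it approximately survives small trembles, small message costs, and the addition of unwanted messages. Under betweenness, every generic game has exactly one robust outcome, and it is the coalition-proof outcome (Theorem~\ref{thm:robust}). The result places no restriction on evidence. It selects even among strict equilibria, and it can reject the receiver's best equilibrium. For Lipschitz payoffs, betweenness is also necessary.

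\subsection*{Two Motivating Examples}

Both examples have two states, $0$ and $1$, and a sender who knows the state. We describe the prior by unnormalized masses and write $p$ for the receiver's probability of state $1$. The first example shows how an unwanted message can select an equilibrium.

\begin{example}[An unwanted message selects the coalition-proof equilibrium]\label{ex:select}
Let $v=p$. Mass $1$ of state-$1$ senders and mass $3$ of state-$0$ senders can send only $a$. Mass $8$ of state-$1$ senders and mass $12$ of state-$0$ senders can send only $b$. A further mass $2$ of state-$1$ senders can send either message.
\end{example}

There are two strict equilibria and a mixed one. If the mobile senders choose $a$, the messages pay $r(a)=1/2$ and $r(b)=2/5$. If they choose $b$, the messages pay $r(a)=1/4$ and $r(b)=5/11$. The first equilibrium is coalition-proof. The second is the best equilibrium for a receiver with quadratic loss.

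Add a message $d$, sent by outsiders with mass $48$ in state $1$ and mass $52$ in state $0$, and make it available to the state-$0$ senders who have $a$. It pays between $48/103$ and $48/100$. In equilibrium $a$ now pays at least $48/103$, since otherwise all state-$0$ senders would leave it. This exceeds $5/11$, so the mobile senders choose $a$. Then $a$ pays at least $1/2$, and no original type wants $d$. The unused option has eliminated every equilibrium except the coalition-proof one.

In the second example, the same reasoning leads to a contradiction.

\begin{example}[Unwanted messages select opposite equilibria]\label{ex:paradox}
Let $v=\min\{p/(1-p),(1-p)/p\}$, so that the sender wants the receiver to remain uncertain. There are two messages, $b$ and $b'$. Each is the only message of mass $1$ of state-$1$ senders and of two groups of state-$0$ senders, with masses $4$ and $2$. A further mass $1$ of state-$1$ senders can send either message.
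\end{example}

Add a message $a$, sent by outsiders with mass $20$ in state $1$ and mass $6$ in state $0$, and make it available to the group of mass $4$ that has $b$. If mass $s$ of the mobile senders chooses $b$ and mass $\alpha\leq4$ moves to $a$, then
\[
r(b)=\frac{1+s}{6-\alpha},\qquad r(b')=\frac{2-s}{6},\qquad r(a)=\frac{6+\alpha}{20}.
\]
Suppose $s<1$. Then $r(b)\leq r(b')$, which gives $r(b)\leq 3/(12-\alpha)<r(a)$. Hence $\alpha=4$ and $r(b)\geq1/2>r(b')$, a contradiction. So $s=1$, and then $r(b)>r(a)$ for every $\alpha$. In the unique equilibrium, $a$ is unwanted and the mobile senders choose $b$. By symmetry, another unwanted message forces them to choose $b'$. No prediction for the original game agrees with both.

\subsection*{Related Literature}

The closest paper is GT. We use their equilibrium concept, their coalitions, and three of their results, stated below as Fact~\ref{fact:gt}. Their criterion builds on \citet{farrell} and \citet{bc}. Their Theorem~2 proves existence under betweenness by an argument that separates convex contour sets. Contour sets need not be convex under our weaker condition, so we use a fixed-point argument instead. Our proof of necessity in Theorem~\ref{thm:existence} adapts their three-type Example~3 to an arbitrary payoff.

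\citet{hkp} identify the role of betweenness in evidence games. They select truth-leaning equilibria through a particular perturbation, in which the whole truth earns a small reward and is told with a small minimum probability. \citet{jiang} adds shocks to the receiver's payoff when actions are finite. These constructions require each type to have a message that represents the whole truth. Our robustness test needs no such message and ranges over all small trembles and costs. The perturbation in our uniqueness proof is modeled on that of \citet{hkp}.

Robustness to payoff perturbations goes back to \citet{wujiang}, and robustness to all trembles to \citet{km}, who also require stability under the deletion of inferior strategies. \citet{kajiimorris} study robustness to a different class of enlarged games, and \citet{steg} study small state-dependent perturbations of cheap talk. Constraining a solution by embedding a game in a larger one with a unique equilibrium is familiar from work on consistency \citep{pelegtijs,norde}. \citet{norde} and \citet{brandl} give axioms that no proper refinement of Nash equilibrium satisfies. We work within disclosure games with a fixed payoff and find the exact boundary between possibility and impossibility.

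Section~\ref{sec:model} presents the model. Sections~\ref{sec:existence}, \ref{sec:independence}, and \ref{sec:robust} treat existence, independence, and robustness. Section~\ref{sec:conclusion} concludes, and the appendix contains the proofs.

\section{Model}\label{sec:model}

Fix a finite set of states $\Omega$ and a continuous function $v:\Delta\Omega\to\mathbb{R}$. The sender obtains $v(\mu)$ when the receiver's belief about the state is $\mu$. Also fix a set $\B\subseteq\Delta\Omega$ of beliefs that the sender may hold, which contains every point mass $\delta_\omega$. The leading cases are \emph{unrestricted information}, $\B=\Delta\Omega$, and an \emph{informed sender}, for whom $\B$ consists of the point masses.

\begin{definition}\label{dfn:game}
A \emph{game} $G$ consists of a non-empty finite set of types $\Theta\subset\mathbb{N}$ and, for each $\theta\in\Theta$, a mass $q(\theta)>0$, a belief $\beta_\theta\in\B$, and a non-empty finite set of messages $M(\theta)$.
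\end{definition}

The prior over types is proportional to $q$. Types with the same belief may have different evidence, as in \citet{dye}. A type with a single message is \emph{captive} to that message.

\paragraph{Pools.} A \emph{pool} is a nonzero vector $x\in\mathbb{R}^\Omega_+$. Its \emph{value} $v(x)$ is the payoff at the belief proportional to $x$. For non-empty $C\subseteq\Theta$, write
\[
x(C):=\sum_{\theta\in C}q(\theta)\beta_\theta,\qquad v(C):=v(x(C)),\qquad v_\theta:=v(\beta_\theta).
\]
Any pool can be formed by types with point-mass beliefs. Under a sender strategy $\sigma$, the pool at a sent message $m$ is $x_m:=\sum_\theta q(\theta)\sigma(m\sep\theta)\beta_\theta$.

\paragraph{Equilibrium.} A perfect Bayesian equilibrium (PBE) consists of a strategy $\sigma$ and a payoff $r(m)$ for each message. If $m$ is sent, then $r(m)=v(x_m)$. If not, $r(m)$ is the value of the pool at $m$ under some strategy that sends it. Each type sends only messages that maximize $r$ on $M(\theta)$, and $u(\theta)$ denotes this maximum. These are GT's games and equilibria with a single-valued payoff.

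\paragraph{Coalitions.} For $R\subseteq\Theta$ and a set of messages $X$, let
\[
P_R(X):=\{\theta\in R\sep M(\theta)\cap X\neq\varnothing\}.
\]
We call such a set a \emph{preimage} in $R$. A \emph{group} in $R$ is a non-empty set $C\subseteq R$ with a strategy for its members such that $C=P_R(X)$, where $X$ is the set of messages they send. A group is a \emph{coalition paying} $w$ if all its pools have value $w$. Let $\W_R$ be the set of payoffs of coalitions in $R$. A PBE is \emph{coalition-proof} if there is no $w$ for which $\{\theta\sep u(\theta)<w\}$ has a coalition paying $w$.

Groups can be \emph{stacked}: a group in $R$ with type set $C$ and a group in $R\smallsetminus C$ use disjoint messages, and together they form a group in $R$.

\begin{definition}\label{dfn:between}
The payoff satisfies \emph{betweenness toward} $\beta\in\Delta\Omega$ if, for all $\mu\in\Delta\Omega$ and $\lambda\in(0,1)$,
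\[
\min\{v(\mu),v(\beta)\}\leq v(\lambda\mu+(1-\lambda)\beta)\leq\max\{v(\mu),v(\beta)\}.
\]
It satisfies \emph{$\B$-betweenness} if this holds for every $\beta\in\B$, and \emph{betweenness} if it holds for every $\beta\in\Delta\Omega$.
\end{definition}

We use the following results of GT: their Lemma~B.1, their Lemma~C.2 together with Proposition~2, and their Lemma~3.

\begin{fact}\label{fact:gt}
\begin{enumerate}
\item[(i)] For non-empty $R$, the set $\W_R$ is non-empty and compact.
\item[(ii)] Let $C_1,\dots,C_T$ partition $\Theta$, and let $R_t:=C_t\cup\dots\cup C_T$. Suppose each $C_t$ is the type set of a coalition in $R_t$ paying $w_t=\max\W_{R_t}$, and $w_1\geq\dots\geq w_T$. Then the strategies of these coalitions form a coalition-proof PBE in which $C_t$ obtains $w_t$.
\item[(iii)] Under betweenness, a coalition with type set $C$ pays $v(C)$, and $\max\W_R$ is the largest value of a non-empty preimage in $R$.
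\end{enumerate}
\end{fact}

\section{Existence of Coalition-Proof PBE}\label{sec:existence}

Under $\B$-betweenness, adding senders of type $\theta$ to a pool moves its value monotonically toward $v_\theta$. At any given payoff level, a type therefore cannot be good company in one pool and bad company in another. This property characterizes existence.

\begin{theorem}\label{thm:existence}
Every game has a coalition-proof PBE if and only if $v$ satisfies $\B$-betweenness.
\end{theorem}

For an informed sender, the theorem applies to payoffs that violate betweenness.

\begin{example}[An audience with different priors]\label{ex:audience}
Let $\Omega_+\subset\Omega$ be a set of good states. Receiver $i$ reweights the public belief by positive weights $a_{i\omega}$, which reflect her prior \citep{alonso}. Her support for the sender is a continuous increasing function $F_i$ of the probability she assigns to $\Omega_+$. The sender's payoff is total support,
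\[
v(\mu)=\sum_i F_i\left(\frac{\sum_{\omega\in\Omega_+}a_{i\omega}\mu_\omega}{\sum_{\omega\in\Omega}a_{i\omega}\mu_\omega}\right).
\]
\end{example}

Moving toward a good state raises every term, and moving toward a bad state lowers every term. Hence an informed sender has a coalition-proof PBE under any evidence. Betweenness can nevertheless fail. Take three states, the first two good, and two receivers with weights $(2,1,1)$ and $(1,2,1)$ and $F_i(t)=t/2$. Then $v$ equals $7/12$ at $(\frac12,0,\frac12)$ and at $(0,\frac12,\frac12)$, but $3/5$ at their midpoint.

Necessity in Theorem~\ref{thm:existence} rests on the following observation.

\begin{lemma}\label{lem:witness}
If betweenness toward $\beta$ fails, there are pools $y,z$ and levels $\underline w<\overline w$ such that
\[
v(y)<\underline w<\overline w<v(y+\beta)\qquad\text{and}\qquad v(z+\beta)<\underline w<\overline w<v(z).
\]
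\end{lemma}

A type with belief $\beta$ who can join either pool does best, as a group, by joining $y$. Once he has done so, however, each of his members prefers $z$.

For sufficiency, we must remove a best-paid coalition without leaving a better one behind. The main tool lets the types who depress pools rearrange themselves while every pool stays above a floor.

\begin{lemma}\label{lem:resort}
Take a group with messages $X$, a subset $L$ of its types, and a level $w$. Suppose that deleting any amounts of types in $L$ from any of the group's pools leaves a nonzero pool of value at least $w$. Then the strategies of the types in $L$ can be changed, within $X$, so that every message in $X$ has a pool of value at least $w$, and each type in $L$ sends only his best-paying messages in $X$.
\end{lemma}

The proof offers each such sender a guarantee of $w$ at his original message and shows that the guarantee does not bind in equilibrium. It yields an analogue, for evidence, of the securability principle of \citet{lr}.

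\begin{lemma}\label{lem:secure}
Assume $\B$-betweenness. If some group in $R$ has all its pools of value at least $w$, then $\max\W_R\geq w$.
\end{lemma}

Types with $v_\theta=w$ need separate treatment. If $v$ is flat at level $w$, they can lift one pool up to $w$ and pull another down to $w$, and the second use must take priority. Call a group \emph{firm at} $w$ if each of its pools, after all types with $v_\theta=w$ are deleted from it, is nonzero and has value above $w$. To break ties, give a type set $C$ the weight $\sum_{\theta\in C}2^{-\theta}$. Distinct sets have distinct weights.

\begin{algorithm}[ht!]
\caption{Two-Stage Greedy Algorithm}\label{alg:main}
Let $R:=\Theta$\;
\While{$R\neq\varnothing$}{
let $w:=\max\W_R$\;
let $C'$ be the heaviest type set of a group in $R$ that is firm at $w$ (empty if there is none)\;
let $C''$ be the heaviest type set of a coalition in $R\smallsetminus C'$ paying $w$ (empty if there is none)\;
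assign payoff $w$ to $C'\cup C''$ and remove it from $R$\;
}
\end{algorithm}

\begin{lemma}\label{lem:step}
Assume $\B$-betweenness, and consider a step of Algorithm~\ref{alg:main}.
\begin{enumerate}
\item[(i)] For every group in $R$ that is firm at $w$, there is a coalition in $R$ paying $w$ with the same types and the same messages.
\item[(ii)] $C'\cup C''$ is the type set of a coalition in $R$ paying $w$, and every coalition in $R\smallsetminus(C'\cup C'')$ pays less than $w$.
\end{enumerate}
\end{lemma}

The algorithm thus terminates with strictly decreasing payoffs, and Fact~\ref{fact:gt}(ii) makes its output a coalition-proof PBE.

\section{Independence of Unwanted Messages}\label{sec:independence}

A \emph{selection} assigns a PBE to every game. We place no other restriction on it.

\begin{definition}\label{dfn:extension}
An \emph{extension} $G^+$ of $G$ adds finitely many new messages, each available to any set of old types, and finitely many new types, each captive to a new message. Old types keep their masses, beliefs, and old messages. The new messages are \emph{unwanted} if, in every equilibrium of $G^+$, each old type obtains strictly more than he would from any new message available to him.
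\end{definition}

\begin{definition}\label{dfn:independence}
A selection is \emph{independent of unwanted messages} if it gives the old types the same payoffs in $G^+$ as in $G$ whenever the new messages are unwanted.
\end{definition}

The axiom applies only when the new options are strictly inferior in all equilibria, including those that the selection rejects. The new types give a new message a meaning that does not depend on off-path beliefs.

\begin{theorem}\label{thm:independence}
\begin{enumerate}
\item[(i)] If $v$ satisfies $\B$-betweenness, some selection of coalition-proof PBE is independent of unwanted messages.
\item[(ii)] If $v$ is Lipschitz and violates $\B$-betweenness, no selection is independent of unwanted messages. Indeed, some game has two extensions, each by one unwanted message and each with a unique PBE, in which the old types obtain different payoffs.\footnote{Here and below, it is enough that $v$ is locally Lipschitz in the interior of $\Delta\Omega$.}
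\end{enumerate}
\end{theorem}

The selection in (i) is Algorithm~\ref{alg:main}. For (ii), we reproduce Example~\ref{ex:paradox} on a small scale near two pools supplied by the next lemma.

\begin{lemma}\label{lem:gradients}
If $v$ is Lipschitz and betweenness toward $\beta$ fails, there are strictly positive pools $\pi,\rho$ at which $v$ is differentiable such that
\[
v(\pi)=v(\rho)\qquad\text{and}\qquad \nabla v(\pi)\cdot\beta<0<\nabla v(\rho)\cdot\beta.
\]
\end{lemma}

A type with belief $\beta$ who moves from $\pi$ to $\rho$ improves both pools. His departure attracts good types to $\pi$, and once they have arrived he wants to return. The new message therefore decides where the good types go without being used.

The impossibility does not depend on changing the population. The new types of both extensions can be placed in the original game, alone on their messages. Each enlarged game then differs from the original only in that one type gains one option, which he rejects in the unique equilibrium.

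The construction also applies to the state-dependent preferences of \citet{cs}.

\begin{corollary}\label{cor:cs}
Let $\Omega=\{0,1\}$, and suppose an informed sender in state $\omega$ obtains $-(p-\omega-\gamma)^2$, where $p$ is the receiver's probability of state $1$ and $\gamma>0$. A selection that is independent of unwanted messages exists if and only if $\gamma\geq1$.
\end{corollary}

\section{Robust Equilibria}\label{sec:robust}

We now ask which equilibrium should be selected. To discipline off-path beliefs and indifferences, we combine unwanted messages with two standard perturbations.

A \emph{perturbation} specifies a tremble $\tau(\theta,m)>0$ and a cost $c(\theta,m)\geq0$ for every type $\theta$ and every $m\in M(\theta)$. Its \emph{size} is the largest of these numbers. In the perturbed game, message $m$ pays
\[
r(m)=v\Bigl(\sum_{\theta:\,m\in M(\theta)}\bigl[q(\theta)\sigma(m\sep\theta)+\tau(\theta,m)\bigr]\beta_\theta\Bigr).
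\]
In an equilibrium, each type sends only messages that maximize $r(m)-c(\theta,m)$, and his payoff is this maximum. The word ``sends'' always refers to $\sigma$ and not to trembles. Equilibria exist by Kakutani's theorem. Unwanted messages are defined as before, using the equilibria and payoffs of the perturbed game.

\begin{definition}\label{dfn:robust}
A payoff vector $u\in\mathbb{R}^\Theta$ is \emph{robust} in $G$ if the following holds. Take any extension of $G$ and any sequence of perturbations of it, with size tending to zero, under each of which the new messages are unwanted. Then the perturbed games have equilibria whose payoffs on $\Theta$ converge to $u$.
\end{definition}

The extension may add nothing, so a robust payoff vector survives all small perturbations of $G$ itself.

\begin{definition}\label{dfn:ties}
A game has \emph{no ties} if there is a partition $C_1,\dots,C_T$ of $\Theta$ such that each $C_t$ is the unique non-empty preimage of largest value in $R_t:=C_t\cup\dots\cup C_T$.
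\end{definition}

This is weaker than GT's genericity, which requires all sets of types to have distinct values. Suppose betweenness holds and there are no ties, and let $w_t:=v(C_t)$. Since $C_t\cup C_{t+1}$ is another preimage in $R_t$, we have $\min\{w_t,w_{t+1}\}\leq v(C_t\cup C_{t+1})<w_t$, and hence
\begin{equation}\label{eq:decreasing}
w_{t+1}\leq v(C_t\cup C_{t+1})<w_t.
\end{equation}
By Fact~\ref{fact:gt}, the vector $u^*$ that equals $w_t$ on $C_t$ is the payoff vector of a coalition-proof PBE. It is the only one. In any coalition-proof PBE, the best-paid types form a coalition, which must pay $w_1$ to avoid being blocked and so has type set $C_1$. The same argument then applies in $R_2$, and so on.

\begin{theorem}\label{thm:robust}
\begin{enumerate}
\item[(i)] If $v$ satisfies betweenness, every game with no ties has exactly one robust payoff vector, and it is the coalition-proof payoff vector $u^*$.
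\item[(ii)] If $v$ is Lipschitz and violates betweenness, some game with no ties has no robust payoff vector.
\end{enumerate}
\end{theorem}

The proof of uniqueness extends Example~\ref{ex:select}. In each cell $C_t$, the types with $v_\theta<w_t$ receive an outside option that pays slightly less than $w_t$. This option and suitable trembles put a floor under the cell's messages. A small cost then draws the other types of the cell to those messages. Once they arrive, payoffs rise above the floor and the option is unwanted. Every equilibrium of the resulting game has payoffs close to $u^*$.

To show that $u^*$ is robust, we set a threshold just below each $w_t$. At each threshold, we choose the preimage that a receiver with an accept-or-reject decision would optimally accept, as in \citet{gr}. These sets divide any extension into blocks. If each block plays an equilibrium on its own messages, its payoffs lie strictly between consecutive thresholds, so no type wants a message of another block. Because the new messages are unwanted, the old types in the blocks must be exactly the cells $C_t$.

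In the evidence games of \citet{hkp}, truth-leaning equilibria are coalition-proof (GT, Proposition~3). Absent ties, the truth-leaning outcome is therefore the unique robust outcome, although our test gives truth no special status. Under general evidence, Example~\ref{ex:select} shows that robustness sides with coalition proofness against receiver optimality.

With unrestricted information, the three theorems identify a single boundary.

\begin{corollary}\label{cor:equivalence}
Let $\B=\Delta\Omega$ and let $v$ be Lipschitz. The following are equivalent:
\begin{enumerate}
\item[(i)] $v$ satisfies betweenness;
\item[(ii)] every game has a coalition-proof PBE;
\item[(iii)] some selection is independent of unwanted messages;
\item[(iv)] every game with no ties has a robust payoff vector.
\end{enumerate}
When these conditions hold, the vector in \textup{(iv)} is unique and coalition-proof.
\end{corollary}

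\section{Conclusion}\label{sec:conclusion}

Coalition proofness is motivated by announcements that groups of types might make. Under betweenness, it also follows from asking that a prediction survive small perturbations and options that no original type takes. Without betweenness, and with unrestricted information, even the second requirement alone cannot be met for any Lipschitz payoff. A selection must then restrict the evidence it covers, accept several outcomes, or depend on options that are rejected in every equilibrium.

Three questions remain open. First, we assumed a single-valued continuous payoff. For GT's payoff correspondences, free disposal gives existence without betweenness, so the boundary must take a different form. Second, our impossibility uses messages that some captive type sends. We do not know the boundary for the weaker axiom that covers only messages sent by nobody. Third, Corollary~\ref{cor:cs} settles one family of state-dependent preferences, and a general classification is still missing.

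\clearpage
\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\section*{Appendix}

\section{Proofs for Section~\ref{sec:existence}}

We repeatedly use two immediate consequences of $\B$-betweenness.
\begin{itemize}
\item \emph{Adding.} A pool of value at least $w$ keeps a value of at least $w$ when types with $v_\theta\geq w$ are added. A pool of value above $w$ keeps a value above $w$ when types with $v_\theta>w$ are added.
\item \emph{Removing.} A pool of value at least $w$ stays nonzero, with value at least $w$, when types with $v_\theta<w$ are removed. A pool of value above $w$ stays nonzero, with value above $w$, when types with $v_\theta\leq w$ are removed.
\end{itemize}
Both follow by applying Definition~\ref{dfn:between} to one type at a time.

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Suppose the condition fails at $\mu$, and let $f(t):=v(\mu+t\beta)$ for $t\geq0$. For some $t_1>0$, the number $f(t_1)$ is strictly above both $f(0)$ and $v(\beta)$, or strictly below both. Since $f(t)\to v(\beta)$, the same holds with $f(t_2)$ in place of $v(\beta)$ for some $t_2>t_1$. Hence there is an interval $[\underline w,\overline w]$ that $f$ strictly crosses upward on one of $[0,t_1]$ and $[t_1,t_2]$ and downward on the other. For either of these intervals, say $[t,t']$, the pool $(\mu+t\beta)/(t'-t)$ has value $f(t)$, and adding $\beta$ to it gives value $f(t')$. These two pools are $y$ and $z$.
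\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resort}]
Freeze the strategies of the types outside $L$. Split each $\theta\in L$ into subtypes $(\theta,m)$ of mass $q(\theta)\sigma(m\sep\theta)$. Subtype $(\theta,m)$ chooses from $M(\theta)\cap X$. He obtains $\max\{w,v(x_m)\}$ from $m$ and $v(x_{m'})$ from any other message $m'$. The frozen types keep every pool nonzero, so these payoffs are continuous. By Kakutani's theorem, there is a profile in which each subtype sends only his best messages.

Fix $m'\in X$. If it is sent by a subtype $(\theta,m)$ with $m\neq m'$, then $v(x_{m'})\geq w$, because that subtype could obtain $w$ at $m$. Otherwise its pool is the original pool less some amounts of types in $L$, and $v(x_{m'})\geq w$ by hypothesis. So the guarantee never binds, and every subtype maximizes the true value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:secure}]
Among the groups in $R$ whose pools all have value at least $w$, take one with the fewest messages, and call its message set $X$. By the removing property, Lemma~\ref{lem:resort} applies with $L$ the set of its types with $v_\theta<w$. After applying it, let $Z\subseteq X$ be the set of messages of highest value.

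Suppose $Z\neq X$. Types in $L\cap P_R(Z)$ send only messages in $Z$. All other types in $P_R(Z)$ have $v_\theta\geq w$. Move their remaining mass to messages in $Z$ available to them. By the adding property, this gives a group with messages $Z$ whose pools all have value at least $w$, contradicting minimality. Hence $Z=X$, and the group is a coalition paying at least $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
(i) Take a firm group with messages $X$, and let $L$ be the set of its types with $v_\theta\leq w$. Delete any amounts of $L$ from one of its pools. The types with $v_\theta\neq w$ that remain form a pool of value above $w$, by firmness and the removing property. Adding the remaining types with $v_\theta=w$ gives a value of at least $w$. Thus Lemma~\ref{lem:resort} applies.

After applying it, let $Z\subseteq X$ be the set of messages of value above $w$, and suppose $Z\neq\varnothing$. Types in $L\cap P_R(Z)$ send only messages in $Z$, and the other types in $P_R(Z)$ have $v_\theta>w$. Moving them onto $Z$ gives a group whose pools all have value above $w$. Lemma~\ref{lem:secure} then gives $\max\W_R>w$, a contradiction. So every pool has value $w$.

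(ii) Let $R':=R\smallsetminus C'$. No group in $R'$ is firm at $w$, since stacking would give a firm group in $R$ heavier than $C'$.

We claim that every group in $R'$ whose pools all have value at least $w$ has the same types as a coalition in $R'$ paying $w$. Apply Lemma~\ref{lem:resort} to its types with $v_\theta<w$, and let $Z$ be the set of its messages whose value is then above $w$. If $Z\neq\varnothing$, move the rest of $P_{R'}(Z)$ onto $Z$. All types so moved have $v_\theta\geq w$. The resulting group is firm: deleting the types with $v_\theta=w$ from a pool of value above $w$, and adding types with $v_\theta>w$, keeps its value above $w$. This is impossible, so $Z=\varnothing$, which proves the claim.

The set $C'\cup C''$ is non-empty, because if $C'$ is empty, then $R'=R$ has a coalition paying $w$. By (i) and stacking, it is the type set of a coalition in $R$ paying $w$. Suppose a coalition in $R'\smallsetminus C''$ pays at least $w$. Stack it with the coalition on $C''$, if there is one, and apply the claim. This gives a coalition in $R'$ paying $w$ whose type set is heavier than $C''$, a contradiction.
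\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Sufficiency follows from Lemma~\ref{lem:step} and Fact~\ref{fact:gt}(ii).

For necessity, suppose betweenness toward some $\beta\in\B$ fails. Take $y,z$ from Lemma~\ref{lem:witness} and $w\in(\underline w,\overline w)$. Let $t^*>0$ be the smallest $t$ with $v(y+t\beta)=w$, and replace $y$ by $y/t^*$. Then
\[
v(y+\beta)=w,\qquad v(y+\alpha\beta)<w\ \text{ for }\alpha\in[0,1),\qquad v(z+\beta)<w<v(z).
\]
Consider the game with messages $a$ and $b$ in which captive types form the pool $y$ at $a$ and the pool $z$ at $b$, and one type of mass $1$ and belief $\beta$ can send both. Let $\alpha$ be the probability that he sends $a$ in a PBE.

If $\alpha=1$, then $r(b)=v(z)>w=r(a)$, which is impossible. If $0<\alpha<1$, then $r(b)=r(a)<w$. If $\alpha=0$, then $r(a)=v(y)<w$ and $r(b)=v(z+\beta)<w$. So in every PBE all types obtain less than $w$. The types who can send $a$ form a coalition paying $w$, and no PBE is coalition-proof.
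\end{proof}

\section{Proofs for Section~\ref{sec:independence}}

\begin{proof}[Proof of Theorem~\ref{thm:independence}\textup{(i)}]
In each game, run Algorithm~\ref{alg:main}. At each step, choose a firm group on $C'$ and convert it into a coalition with the same messages by Lemma~\ref{lem:step}(i). Also choose a coalition on $C''$ paying $w$. Select a PBE formed by these coalitions, as in Fact~\ref{fact:gt}(ii).

Let $G^+$ extend $G$ by unwanted messages, and let $\Theta$ be the set of old types. Consider a step of the algorithm in $G^+$, with residual set $R$ and level $w$. Since new types cannot send old messages, every group of $G$ in $R\cap\Theta$ is a group of $G^+$ in $R$.

If a new message $d$ is used at this step, it pays $w$, and every type in $P_R(\{d\})$ obtains $w$. As $d$ is unwanted, none of these types is old. Each of the two chosen groups therefore splits into two parts, either of which may be empty. The old part is a group of $G$. The new part consists of new types, on messages that no old type in $R$ can send. The old part of the firm group could be replaced by any firm group of $G$ in $R\cap\Theta$. Since weights are additive, $C'\cap\Theta$ is the heaviest type set of such a group, or is empty if there is none. In the same way, $C''\cap\Theta$ is the heaviest type set of a coalition of $G$ paying $w$ in $(R\cap\Theta)\smallsetminus C'$, or is empty if there is none.

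If both old parts are empty, the step leaves $R\cap\Theta$ unchanged. Otherwise $G$ has a coalition in $R\cap\Theta$ paying $w$. It has none paying more, because its coalitions are coalitions of $G^+$. The step then acts on old types exactly as the algorithm in $G$ does at $R\cap\Theta$. By induction on the steps, old types obtain the same payoffs in both games.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gradients}]
The inequalities of Lemma~\ref{lem:witness} are strict, so they hold for open sets of strictly positive pools $y$ and $z$. The function $v$ is locally Lipschitz on the open orthant. By the theorems of Rademacher and Fubini, we may choose $y$ so that $v$ is differentiable at $y+t\beta$ for almost every $t\in[0,1]$.

Let $f(t):=v(y+t\beta)$, and let $E$ be the set of $t\in[0,1]$ for which $v$ is not differentiable at $y+t\beta$ or $f'(t)=0$. Since $f$ is Lipschitz, $f(E)$ has measure at most $\int_E|f'|=0$. For $w\in(\underline w,\overline w)\smallsetminus f(E)$, the smallest $t$ with $f(t)=w$ has $f'(t)\geq0$ and lies outside $E$. So $\rho:=y+t\beta$ satisfies $v(\rho)=w$ and $\nabla v(\rho)\cdot\beta>0$. The same argument applied to $z$ gives $\pi$ for almost every $w\in(\underline w,\overline w)$. Choose a level for which both arguments work.
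\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}\textup{(ii)}]
Take $\beta\in\B$ and $\pi,\rho$ as in Lemma~\ref{lem:gradients}, and let $w:=v(\pi)$ and $g:=\nabla v(\pi)$. Homogeneity gives $g\cdot\pi=0$. Since $g\neq0$ and $\pi$ is strictly positive, $g_\omega>0$ for some state $\omega$. Let $\zeta$ be the positive multiple of $\delta_\omega$ with $g\cdot\zeta=1$, and let $\xi$ be the positive multiple of $\beta$ with $g\cdot\xi=-2$. Rescaling $\rho$ multiplies $\nabla v(\rho)$ by an arbitrary positive number, so we may assume $\nabla v(\rho)\cdot\xi=1$.

For small $\eps>0$, let $G$ have two messages, $b$ and $b'$. Type $j$ has pool $\eps\zeta$ and can send both. Types $k$ and $k'$ each have pool $\eps\xi$ and are captive to $b$ and $b'$, respectively. Further captive types contribute $\pi-\eps\zeta-\eps\xi$ to each message. Extend $G$ by a message $a$ that is available to $k$ and has new captive types with pool $\rho-\eps\xi/4$.

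Let $s:=\sigma(b\sep j)$ and $\alpha:=\sigma(a\sep k)$. Every message is sent, and uniformly in $(s,\alpha)$,
\begin{align*}
r(b)&=w+\eps(s+2\alpha-1)+o(\eps),\\
r(b')&=w-\eps s+o(\eps),\\
r(a)&=w+\eps(\alpha-\tfrac14)+o(\eps).
\end{align*}
Suppose $s<1$ in a PBE. Then $r(b)\leq r(b')$, so $s+\alpha\leq\frac12+o(1)$. In particular $\alpha<1$, so $r(b)\geq r(a)$, which gives $s+\alpha\geq\frac34-o(1)$. For small $\eps$ this is a contradiction. Hence $s=1$. Then $r(b)-r(a)=\eps(\alpha+\frac14)+o(\eps)>0$, so $\alpha=0$. The profile $(s,\alpha)=(1,0)$ is a PBE with strict incentives. It is therefore the unique PBE, $a$ is unwanted, and $k$ obtains $w$.

Now extend $G$ instead by the mirror image of $a$, available to $k'$. By symmetry, this message is unwanted, and in the unique PBE type $j$ sends $b'$. Type $k$ then obtains $w-\eps+o(\eps)\neq w$. An independent selection would have to give $k$ both payoffs in $G$.
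\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
If $\gamma\geq1$, the payoffs in both states are strictly increasing in $p\in[0,1]$. Equilibria and unwanted messages are then those of $v=p$, and Theorem~\ref{thm:independence}(i) applies.

If $\gamma<1$, let $v:=-(p-\gamma)^2$, the payoff in state $0$. Apply the preceding construction with $\beta=\delta_0$, where $\pi$ and $\rho$ have interior probabilities of state $1$ equally far below and above $\gamma$. Types $k$ and $k'$ are in state $0$, so their payoff is $v$. Type $j$ is in state $1$ and compares only pools near $\pi$, where both his payoff and $v$ are strictly increasing in $p$. All other types are captive. The two extensions therefore have the same unique equilibria as before.
\end{proof}

\section{Proofs for Section~\ref{sec:robust}}

Given a strategy and numbers $r(m)$, say that a set of types $S$ is \emph{sorted on} a set of messages $A$ if three conditions hold. Types in $S$ send only messages in $A$. Each of them sends only messages that maximize $r$ on $M(\theta)\cap A$. Each message they send satisfies $r(m)=v(x_m)$, where $x_m$ is formed by $S$ alone. Write $u(\theta)$ for the maximum of $r$ on $M(\theta)\cap A$.

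\begin{lemma}\label{lem:sorted}
Assume betweenness, let $S$ be sorted on $A$, and let $J\subseteq\mathbb{R}$ be an interval. If $S_J:=\{\theta\in S\sep u(\theta)\in J\}$ is non-empty, then $v(S_J)\in J$. If $J$ is unbounded above, then $S_J=P_S(\{m\in A\sep r(m)\in J\})$.
\end{lemma}

\begin{proof}
The vector $x(S_J)$ is the sum of the pools at the sent messages with $r(m)\in J$. By betweenness, its value lies between the smallest and largest of their values. The second claim follows from the definition of $u$.
\end{proof}

By continuity of $v$, sorted sets arise in limits of perturbed games. Suppose the perturbations vanish, $(\sigma,r)$ converges, the types in $S$ optimize within $A$, and no other type sends a message in $A$. Then $S$ is sorted on $A$ in the limit.

\begin{proof}[Proof of Theorem~\ref{thm:robust}\textup{(i)}]
Let $C_t$, $R_t$, and $w_t$ be as in the text, with $R_{T+1}:=\varnothing$. By Fact~\ref{fact:gt}(iii) and the absence of ties, $C_t$ is the type set of a coalition in $R_t$ paying $w_t$. Let $X_t$ be its messages, so that $C_t=P_{R_t}(X_t)$. The sets $X_t$ are disjoint. Put
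\[
L_t:=\{\theta\in C_t\sep v_\theta<w_t\},\qquad H_t:=C_t\smallsetminus L_t.
\]
Choose $\eta>0$ so that, for every $t$, all $\theta\in L_t$ have $v_\theta<w_t-4\eta$ and
\begin{equation}\label{eq:gap}
\text{$C_t$ is the only preimage of $G$ in $R_t$ with value at least $w_t-4\eta$.}
\end{equation}
By \eqref{eq:decreasing}, $w_{t+1}<w_t-4\eta$.

\medskip
\noindent\textbf{Part 1: $u^*$ is robust.} Fix an extension with type set $\Theta^+$ and a vanishing sequence of perturbations under which its new messages are unwanted.

\emph{Blocks.} Choose $\ell_t\in(w_t-\eta,w_t)$ different from $v(S)$ for all non-empty $S\subseteq\Theta^+$. Consider the beliefs of the sets with $v(S)>\ell_t$ and the beliefs of the sets with $v(S)<\ell_t$. By betweenness, these two finite families have disjoint convex hulls, so an affine function on $\Delta\Omega$ strictly separates them. (If one family is empty, take a nonzero constant.) Extending this function linearly and evaluating it at $x(S)$ gives an additive set function $h_t$ such that $h_t(S)$ has the sign of $v(S)-\ell_t$, with $h_t(\varnothing)=0$.

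Let $Q_1:=\Theta^+$. For $t=1,\dots,T$, let $S_t$ maximize $h_t$ among the preimages in $Q_t$ of the extended game, including the empty set, and let $Q_{t+1}:=Q_t\smallsetminus S_t$. Put $S_{T+1}:=Q_{T+1}$ and $Q_{T+2}:=\varnothing$. The union of $S_t$ with a preimage in $Q_{t+1}$ is a preimage in $Q_t$. Hence, for $t\leq T$,
\begin{equation}\label{eq:below}
\text{every non-empty preimage in $Q_{t+1}$ has value below $\ell_t$.}
\end{equation}
Let $A_t$ be the set of messages available to some type in $S_t$ and to no type in $Q_{t+1}$. These sets partition the messages, and every type in $S_t$ has a message in $A_t$.

\emph{Restricted equilibria.} In each perturbed game, keep all trembles and costs but allow the types in $S_t$ to send only messages in $A_t$. Take an equilibrium of each restricted game, and consider any subsequence along which $(\sigma,r)$ converges. In the limit, $S_t$ is sorted on $A_t$.

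For $t\leq T$, all types in $S_t$ obtain more than $\ell_t$ in the limit. To see this, let $S'$ be the set of those who do. By Lemma~\ref{lem:sorted}, $S'=P_{S_t}(Y)$ for some $Y\subseteq A_t$, so $S'$ is a preimage in $Q_t$. If $S_t\smallsetminus S'$ were non-empty, its value would be at most $\ell_t$ and hence below $\ell_t$. Then $h_t(S')>h_t(S_t)$, contrary to the choice of $S_t$.

All types in $S_{t+1}$ obtain less than $\ell_t$. Otherwise, by Lemma~\ref{lem:sorted}, those who obtain at least $\ell_t$ would form a preimage in $Q_{t+1}$ that violates \eqref{eq:below}. Since the thresholds decrease, every message in $A_s$ with $s>t$ pays less than $\ell_t$ in the limit. Messages in $A_s$ with $s<t$ are unavailable to $S_t$. Far enough along the subsequence, the restricted equilibria are therefore equilibria of the unrestricted perturbed games.

\emph{Their payoffs.} Because the new messages are unwanted, old types do not send them in these equilibria. New types cannot send old messages. In the limit, $S_t\cap\Theta$ is thus sorted on the old messages in $A_t$, with unchanged payoffs.

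Suppose $Q_t\cap\Theta=R_t$, as holds for $t=1$. The set $S_t\cap\Theta$ is non-empty, since otherwise $C_t=P_{Q_{t+1}}(X_t)$ would violate \eqref{eq:below}. By Lemma~\ref{lem:sorted}, both $S_t\cap\Theta$ and the set of its best-paid members are preimages of $G$ in $R_t$ with value above $\ell_t$. By \eqref{eq:gap}, both equal $C_t$. So all types in $C_t$ obtain the same payoff, which is $v(C_t)=w_t$, and $Q_{t+1}\cap\Theta=R_{t+1}$. By induction, the limit payoffs on $\Theta$ are $u^*$.

This holds along every convergent subsequence. By compactness, all but finitely many of the restricted equilibria are equilibria, and their payoffs on $\Theta$ converge to $u^*$.

\medskip
\noindent\textbf{Part 2: no other vector is robust.} We construct an extension and vanishing perturbations under which the new messages are unwanted and all equilibrium payoffs on $\Theta$ converge to $u^*$.

\emph{The extension.} For each $t$ with $L_t\neq\varnothing$, add a message $d_t$ available to $L_t$. By continuity, some belief has value $w_t-\frac52\eta$. Give $d_t$ a captive pool proportional to this belief and so large that
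\[
w_t-3\eta<r(d_t)<w_t-2\eta
\]
under every strategy and every perturbation of size at most $1$.

\emph{The perturbation.} Let $\kappa>0$ be small. A type in $H_t$ pays the cost $\kappa^t$ for each message outside $X_t$, and all other costs are zero. Each $m\in X_t$ is available to some type in $H_t$, because its pool in the coalition has value $w_t$. Give one such type the tremble $\kappa$ on $m$, and set all other trembles to $\kappa^2$. For small $\kappa$, the trembles on each $m\in X_t$ form a pool of value above $w_t-\eta$.

Fix an equilibrium. We prove by induction on $t$ that the types in $C_t$ send only old messages that are unavailable to $R_{t+1}$, and that the types in $L_t$ obtain more than $r(d_t)$. How small $\kappa$ must be will not depend on the equilibrium.

Assume the claim for all earlier cells. Let $A$ be the set of old messages available to some type in $R_t$. By the inductive hypothesis, only types in $R_t$ send them. Put $\lambda:=r(d_t)$, or $\lambda:=w_t-\frac52\eta$ if $L_t=\varnothing$.

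\emph{Step 1: every $m\in X_t$ pays at least $\lambda$.} If a type in $L_t$ sends $m$, this follows from his optimality. Otherwise the pool at $m$ consists of trembles and types in $H_t$, so its value exceeds $w_t-\eta>\lambda$.

\emph{Step 2: a gap in payoffs.} The numbers $r(m)$, $m\in A$, cut $(\lambda,\lambda+\kappa^t)$ into at most $|A|+1$ open intervals. Let $(e,f)$ be a longest one. For small $\kappa$, its length exceeds $\kappa^{t+1}$. Let
\[
Y:=\{m\in A\sep r(m)\geq f\}.
\]
Every other message available to $R_t$, including each $d_s$ with $s\geq t$, pays at most $e$. Types in $L_t\cup R_{t+1}$ have costs of at most $\kappa^{t+1}$. Hence any of them who can send a message in $Y$ sends only messages in $Y$. By Step~1, a type in $H_t$ sends a message outside $X_t$ only if it pays at least $\lambda+\kappa^t$. So $H_t$ sends only messages in $X_t\cup Y$.

\emph{Step 3: $Y$ is non-empty.} Otherwise $H_t$ sends only messages in $X_t$. The sum of the pools on $X_t$ is then $x(C_t)$, less some amounts of types in $L_t$, plus the trembles on $X_t$. By the removing property and betweenness, its value exceeds $w_t-\eta$. So some $m\in X_t$ pays more than $w_t-\eta$. For $\kappa<\eta$ this exceeds $\lambda+\kappa^t$, and $m\in Y$, a contradiction.

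\emph{Step 4: $P_{R_t}(Y)=C_t$.} Let $C:=P_{R_t}(Y)$, which is non-empty. Take the pools on $Y$ and add the mass of the types in $H_t\cap C$ that is sent elsewhere. By Step~2, the total is $x(C)$ plus the trembles on $Y$. Every summand has value above $\lambda>w_t-3\eta$, and so does the total. There are finitely many possible sets $C$, so for small $\kappa$ continuity gives $v(C)>w_t-4\eta$. By \eqref{eq:gap}, $C=C_t$.

It follows that every type in $L_t$ can send a message in $Y$, sends only such messages, and obtains at least $f>\lambda$. All of $C_t$ sends only messages in $X_t\cup Y$, and these are unavailable to $R_{t+1}$. This completes the induction. In particular, the new messages are unwanted.

\emph{Payoffs.} Take any convergent sequence of equilibria as $\kappa\to0$. By the claim, in the limit $C_t$ is sorted on the old messages that are available to $C_t$ and unavailable to $R_{t+1}$. By Step~1, its members obtain at least $w_t-3\eta$. By Lemma~\ref{lem:sorted}, the best paid among them form a preimage in $R_t$ whose value equals their payoff. By \eqref{eq:gap}, this preimage is $C_t$ and the payoff is $w_t$. Thus all equilibrium payoffs on $\Theta$ converge to $u^*$, and no other vector is robust.
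\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}\textup{(ii)}]
Betweenness fails toward some $\beta\in\Delta\Omega$, which need not belong to $\B$. Take $\pi,\rho$ from Lemma~\ref{lem:gradients}, and let $w:=v(\pi)$, $g:=\nabla v(\pi)$, and $g':=\nabla v(\rho)$. Since $g\cdot\beta<0$, some state $\omega$ has $g_\omega<0$.

\emph{Case 1: $g$ and $g'$ are linearly dependent.} Then $g'$ is a negative multiple of $g$, so $g_\omega<0<g'_\omega$. Use the game and the two extensions from the proof of Theorem~\ref{thm:independence}(ii), with $\delta_\omega$ in place of $\beta$. Every message has captive types, so any limit of equilibria under vanishing perturbations is a PBE. Each extension has a unique PBE, in which the new message is strictly inferior. Under small perturbations the new message is therefore unwanted, and equilibrium payoffs converge to those of that PBE. A robust vector would have to agree with both extensions, which is impossible.

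\emph{Case 2: $g$ and $g'$ are linearly independent.} Scale up $\rho$ until $g_\omega+g'_\omega<0$. By independence, some state $\omega'$ has $D:=g_{\omega'}g'_\omega-g_\omega g'_{\omega'}\neq0$. Fix a large $K$ and then a small $\eps$. Consider a game with messages $a$ and $b$. Type $j$ has pool $2\eps\delta_{\omega'}$, type $k$ has pool $2K\eps\delta_\omega$, and both can send either message. Captive types are chosen so that the pools are $\pi$ at $a$ and $\rho$ at $b$ when $j$ and $k$ split evenly. If $j$ puts mass $\eps(1+s)$ and $k$ puts mass $\eps(K+\alpha)$ on $a$, then
\[
r(a)=w+\eps(\alpha g_\omega+sg_{\omega'})+o(\eps),\qquad
r(b)=w-\eps(\alpha g'_\omega+sg'_{\omega'})+o(\eps).
\]
For every $s\in[-1,1]$, the difference $r(a)-r(b)$ is negative at $\alpha=K$ and positive at $\alpha=-K$. This remains true under small trembles. If $k$ has no costs, he therefore mixes, and $r(a)=r(b)$. Solving for $\alpha$ shows that, as the trembles vanish, the common value is
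\[
w+\eps s\,\frac{D}{g_\omega+g'_\omega}+o(\eps).
\]
Any positive cost for $j$ on $b$ alone forces $s=1$, and any positive cost for $j$ on $a$ alone forces $s=-1$. These two sequences of perturbations have no limit payoff in common, so no vector is robust.

\emph{Removing ties.} In each case the game has two messages, and it has no ties if its three non-empty preimages have distinct values. Let $g''$ be the gradient associated with the second message: $g''=g$ in Case~1 and $g''=g'$ in Case~2. Choose $\chi\in\mathbb{R}^\Omega_+$ such that $g\cdot\chi$, $g''\cdot\chi$, and $(g+g'')\cdot\chi$ are nonzero. Transfer the captive pool $\eps t\chi$ from the first message to the second. This leaves $v(\Theta)$ unchanged and changes the other two values by $-\eps t\,g\cdot\chi+o(\eps)$ and $\eps t\,g''\cdot\chi+o(\eps)$.

Fix four distinct small values of $t$. For small $\eps$, each of the three possible equalities holds for at most one of them, so one of them gives a game with no ties. In Case~1, the inequalities used hold with a margin of order $\eps$ and survive for small $t$. In Case~2, the transfer shifts the common value by a first-order amount that does not depend on $s$. Both conclusions therefore persist.
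\end{proof}

\end{document}
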